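\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\HS}{HS}

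\begin{document}
\title{A projective Kunz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth projective varieties in characteristic $p$ for which one Frobenius trace kernel is a direct sum of ample invertible sheaves. They are the projective spaces and, for the first Frobenius only, the quadrics of dimension divisible by $p$ (by $4$ if $p=2$). This gives, in every dimension and characteristic, a common analog of the theorems of Kunz and Mori, as sought by Carvajal-Rojas and Patakfalvi. As an application, we determine the standard graded rings of dimension at least $2$ whose $p^e$-th Veronese subring has finite projective dimension over the $e$-th Frobenius.
\end{abstract}

\maketitle

\section{Introduction}

Frobenius can recognize projective space. To explain in what sense, let $X$ be a variety over an algebraically closed field $k$ of characteristic $p>0$, with absolute Frobenius $F$, and set
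\[
\sB_e \coloneqq F^e_*\sO_X/\sO_X, \qquad \sE_e \coloneqq \sB_e^{\vee} \qquad (e\geq 1).
\]
By Kunz's theorem \cite{Kunz}, $X$ is smooth exactly when $\sB_e$ is locally free, and one value of $e$ suffices. In that case $\sE_e$ is the kernel of the Frobenius trace $F^e_*\omega_X^{1-p^e}\to\sO_X$. By Mori's theorem \cite{Mori}, the only smooth projective varieties with ample tangent sheaf are the projective spaces. Carvajal-Rojas and Patakfalvi \cite{CRP} asked for a statement that is to Mori's theorem what Kunz's theorem is to the jacobian criterion.

\begin{question}[\cite{CRP}]\label{que.main}
Is $\bP^n$ characterized by the positivity of a locally free sheaf attached to its Frobenius? Can such a sheaf at least single out $\bP^n$ among Fano varieties of Picard rank $1$?
\end{question}

They proved that $X$ is Fano if $\sE_e$ is ample, and that it then has Picard rank $1$ if $\dim X\leq 3$. They also observed that ampleness is too weak to characterize $\bP^n$, because of quadrics. Later work confirmed this. Mallory \cite{Mallory} classified the threefolds with $\sE_1$ ample, and showed that the kernels of the higher Cartier operators do not separate quadrics from projective spaces either. Cheng and \"Ozavc{\i} \cite{CO} showed that $\sE_1$ is ample on most generalized Grassmannians of classical type. The toric case is treated in \cite{CRO}.

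Kunz's theorem, however, is about freeness, and graded free modules correspond to direct sums of invertible sheaves. We show that Kunz's condition and Mori's condition, taken together, answer Question~\ref{que.main}.

\begin{mainthm}
Let $X$ be a smooth projective variety of dimension $n\geq1$ and let $e\geq 1$. Then $\sE_e$ is a direct sum of ample invertible sheaves if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $X\cong\bP^n$;
\item[(b)] $e=1$, $X$ is a smooth quadric, and $n$ is divisible by $p$ (by $4$ if $p=2$).
\end{enumerate}
In particular, $X\cong \bP^n$ if and only if $\sE_2$ is a direct sum of ample invertible sheaves.
\end{mainthm}

There is no assumption on the Picard rank, nor on the size of $p$ or $e$ relative to $n$. For the second half of Question~\ref{que.main}, positivity need not be assumed.

\begin{corollary}\label{cor.fano}
Let $X$ be a smooth Fano variety of Picard rank $1$. Then $F^e_*\sO_X$ is a direct sum of invertible sheaves if and only if \textup{(a)} or \textup{(b)} holds.
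\end{corollary}

We also get a sharpening of Kunz's theorem for graded rings. If $R$ is graded and $q=p^e$, then $F^e_*R$ is the direct sum of $q$ modules, one for each class of degrees modulo $q$. The graded Kunz theorem in \cite[\S3.1]{CRP} asks all of them to be free. It turns out that one of them is enough.

\begin{corollary}\label{cor.graded}
Let $R$ be a standard graded $k$-algebra of dimension $n+1\geq 2$. Regard $\bigoplus_{i\geq0}R_{qi}$ as an $R$-module through $r\mapsto r^q$. It has finite projective dimension if and only if $R$ is a polynomial ring, or $e=1$ and $R$ is the homogeneous coordinate ring of a quadric as in \textup{(b)}.
\end{corollary}

The closest earlier results on split Frobenius pushforwards are the following. Achinger \cite{AchToric} proved that a smooth projective $X$ is toric if and only if $F_*\mathscr L$ splits for \emph{every} invertible sheaf $\mathscr L$. Sannai--Tanaka \cite{ST} and Ejiri--Sannai \cite{ES} use the structure sheaf alone, but assume that $K_X$ is pseudo-effective. Under that assumption, if $p^e>2$, then $F^e_*\sO_X$ splits exactly for ordinary abelian varieties. The examples in (b) can be read off from the work of Langer and Achinger \cite{Langer,AchQuadrics}. Our contribution is that there are no others.

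The proof has two parts. We first show that the Picard rank is $1$. In \cite{CO} this conclusion is conditional on the contraction theorem. We use neither that result nor the contraction theorem, and instead build the contractions we need from sections of minimal multiplicity, found by a density argument. We then show that the index is at least $n$. The idea is that a small index would force the Todd class to have larger denominators than a Todd class can have.

\subsection*{Outline}
Section~\ref{sec.gen} collects the first consequences of our hypothesis and reduces to $e=1$. Section~\ref{sec.ex} treats projective spaces and quadrics. In Section~\ref{sec.rank} we prove that the Picard rank is $1$. In Section~\ref{sec.index}, which may be read independently of Section~\ref{sec.rank}, we bound the index and deduce the statements above.

\begin{convention}
Varieties are integral and defined over $k$, and $q=p^e$. A locally free sheaf is \emph{split} if it is a direct sum of invertible sheaves. By the Krull--Schmidt theorem, on a projective variety a direct summand of a split sheaf is isomorphic to the sum of some of its invertible summands. A polynomial $f$ of degree $m$ is \emph{palindromic} if $t^mf(1/t)=f(t)$. For odd $m$ this forces $f(-1)=0$.
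\end{convention}

\section{Generalities on Split Frobenius Trace Kernels}\label{sec.gen}

\begin{setup}\label{setup}
Let $X$ be a smooth projective variety of dimension $n\geq 1$ such that, for some $e\geq1$, the sheaf $\sE_e$ is a direct sum of ample invertible sheaves.
\end{setup}

We use two results of Carvajal-Rojas and Patakfalvi: if $\sE_e$ is ample then $X$ is Fano, and if moreover $n\leq2$ then $X\cong\bP^n$ \cite[\S\S5.2--5.3]{CRP}.

\begin{lemma}\label{lem.basic}
In Setup~\ref{setup}, the following hold.
\begin{enumerate}
\item $H^j(X,\sO(D))=0$ for $j>0$ whenever $D-K_X$ is ample.
\item Numerically trivial invertible sheaves are trivial, so $\Pic X\cong\bZ^{\rho}$.
\item $F_*\sO_X\cong\bigoplus_{i=0}^{p^n-1}\sO(-L_i)$, where $L_0=0$ and $L_i$ is ample for $i\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction on $j<n$ that $H^j(\sO(-A))=0$ for all ample $A$. In the exact sequence
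\[
H^{j-1}(\sB_e(-A))\to H^j(\sO(-A))\to H^j(\sO(-qA)),
\]
the first term is zero by induction. So $H^j(\sO(-A))$ embeds in $H^j(\sO(-q^mA))$, which vanishes for $m\gg0$. Serre duality gives (1).

If $D$ is numerically trivial, then $h^0(D)=\chi(D)=\chi(\sO_X)=1$ by (1), as $X$ is Fano. This gives (2).

By (1) we also have $H^1(\sE_e)=0$, so $F^e_*\sO_X\cong\sO_X\oplus\sB_e$. Hence $X$ is $F$-split, and $F_*\sO_X=\sO_X\oplus\sB_1$ is a direct summand of $F^e_*\sO_X$. This gives (3).
\end{proof}

Choose a group of divisors $\Lambda$ mapping isomorphically onto $\Pic X$. Let $R=\bigoplus_{D\in\Lambda}R_D$, with $R_D=H^0(X,\sO(D))$, be the Cox ring. It is a domain, and we do not assume it is noetherian. As in \cite{AchToric}, we translate the splitting into a statement about $R$. By (3) and the projection formula, there are nonzero $b_i\in R_{pL_i}$, with $b_0=1$, such that every $g\in R_{pD}$ has a unique expression
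\begin{equation}\label{eq.basis}
g=\sum_{i\geq 0} g_i^p\,b_i,\qquad g_i\in R_{D-L_i}.
\end{equation}

\begin{lemma}\label{lem.h0}
In Setup~\ref{setup}, if $h^0(D)\geq2$ then $h^0(D)\leq 2\sum_{i\geq1}h^0(D-L_i)$.
\end{lemma}

\begin{proof}
Fix $0\neq f\in R_D$. If $f'\in R_D$ and $f'/f=u^p$ with $u\in k(X)$, then $fu\in R_D$, because $(fu)^p=f^{p-1}f'\in R_{pD}$. Extracting roots repeatedly, we find $f'\in R_D$ with $f'/f\notin k(X)^p$. Consider the semilinear map
\[
R_D\to H^0(\sB_1(D))^{\oplus2},\qquad g\mapsto (f^{p-1}g,\ f'^{\,p-1}g).
\]
A nonzero $g$ in its kernel would make both $g/f$ and $g/f'$ into $p$-th powers. So the map is injective.
\end{proof}

\section{Examples}\label{sec.ex}

\subsection{Projective spaces}
On $\bP^n$, the sheaf $\sE_e$ is a direct sum of sheaves $\sO(i)$ with $1\leq i\leq n$, and $\sO(1)$ occurs; see \cite[\S3]{CRP}.

\subsection{Quadrics}
Let $Q$ be a smooth quadric of dimension $n\geq3$. We recall the case $e=1$ of \cite[Theorems 2 and 3]{AchQuadrics}, which for odd $p$ goes back to \cite{Langer}. The sheaf $F_*\sO_Q(a)$ is a direct sum of invertible sheaves and twisted spinor bundles, and the latter are indecomposable of rank at least $2$. It contains $\sO_Q(t)$ if and only if $0\leq a-tp\leq n(p-1)$. It contains a twisted spinor bundle if and only if $a$ is congruent modulo $p$ to an integer in
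\[
\Bigl[\tfrac{n(p-1)}2-p+1,\ \tfrac{n(p-1)}2-1\Bigr]\quad(p>2),\qquad
\Bigl[\lfloor \tfrac n2\rfloor-1,\ \lceil \tfrac n2\rceil-1\Bigr]\quad(p=2).
\]

\begin{proposition}\label{prop.quadrics}
On $Q$, the sheaf $\sE_e$ is split if and only if $e=1$ and $2p\mid n(p-1)$. In that case its summands are ample and $\sO_Q(1)$ is one of them.
\end{proposition}

\begin{proof}
By the above, $F_*\sO_Q(a)$ is split if and only if $2a\equiv n(p-1)\bmod 2p$. Moreover, the invertible summands of $F_*\sO_Q$ have nonpositive degree, $\sO_Q(-1)$ occurs, and $\sO_Q$ occurs exactly once as $h^0(F_*\sO_Q)=1$. This settles $e=1$. For $e\geq2$, both $F_*\sO_Q$ and $F_*\sO_Q(-1)$ are summands of $F^e_*\sO_Q=\sO_Q\oplus\sB_e$, and they cannot both be split.
\end{proof}

\section{On the Picard Rank}\label{sec.rank}

The goal of this section is the following statement.

\begin{theorem}\label{thm.rank}
In Setup~\ref{setup}, $X$ has Picard rank $1$.
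\end{theorem}

Suppose throughout this section that $\rho\geq2$, so that $n\geq3$. By Mori's cone theorem, which holds for smooth varieties in any characteristic \cite[Theorem 1.24]{KM}, the cone of curves of $X$ is spanned by finitely many rational curves. Fix a rational curve $C$ spanning an extremal ray. Fix also a nef divisor $0\neq P\in\Lambda$ that vanishes on the cone of curves exactly along this ray. Put
\[
\kappa(D)\coloneqq -D\cdot C.
\]
If $D$ is a $\bQ$-divisor with $\kappa(D)<0$, then $D+tP$ is ample for $t\gg0$.

\subsection{The excess of a section}

\begin{lemma}\label{lem.negative}
Some effective divisor $D$ has $\kappa(D)>0$.
\end{lemma}

\begin{proof}
Suppose not. Since $\kappa(D-L_i)\geq\kappa(D)+1$ for $i\geq1$, Lemma~\ref{lem.h0} and induction on $m$ show that $h^0$ is bounded on each set $\{\kappa\geq-m\}$. Let $A$ be ample. For $a,t\geq0$, the function $h^0(aA+tP)=\chi(aA+tP)$ is a polynomial in which $a^{n-1}t$ has coefficient $A^{n-1}\cdot P/(n-1)!>0$. So for some $a$ it is unbounded in $t$, a contradiction.
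\end{proof}

Fix a closed point $x\in C$. For a nonzero rational section $g$ of an invertible sheaf, let $\ord_x g$ be the multiplicity of its divisor at $x$. Define
\[
c\coloneqq\inf\bigl\{\ord_x(g)/\kappa(D)\ \big|\ 0\neq g\in R_D,\ \kappa(D)>0\bigr\}.
\]
This is finite by Lemma~\ref{lem.negative}. It is also positive. Indeed, let $\iota\colon\bP^1\to X$ be the normalization of $C$, and let $a\geq1$ bound from above the degrees of the summands of $\iota^*\Omega^1_X$. Given $0\neq g\in R_D$, let $m\leq \ord_xg$ be its least multiplicity at a closed point of $C$. Its $m$-jet is a nonzero section of $\iota^*(\operatorname{Sym}^m\Omega^1_X\otimes\sO(D))$. Hence $ma\geq\kappa(D)$, and so $c\geq1/a$.

The \emph{excess} of $0\neq g\in R_D$ is
\[
\epsilon(g)\coloneqq\ord_x(g)-c\,\kappa(D)\geq0.
\]
It is additive on products. Let $\epsilon(D)$ be the least excess in $R_D$, with $\epsilon(D)=\infty$ if $R_D=0$. This is a subadditive function on $\Lambda$. Since $\epsilon(b_i)\geq pc$ for $i\geq1$, equation \eqref{eq.basis} gives
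\begin{equation}\label{eq.key}
\epsilon(pD)\geq p\cdot\min\Bigl\{\epsilon(D),\ c+\min_{i\geq1}\epsilon(D-L_i)\Bigr\}.
\end{equation}

The first half of the next proof is a standard use of Castelnuovo--Mumford regularity; compare \cite{Mustata}.

\begin{lemma}\label{lem.bounded}
There is a constant $E$ such that every finite subset of $\Lambda$ has a translate on which $\epsilon\leq E$.
\end{lemma}

\begin{proof}
Let $H$ be very ample and let $A\in\Lambda$ be linearly equivalent to $K_X+(n+1)H$. For every power $q=p^e$, the sheaf
\[
(F^e_*\sO_X)^\vee(A)\cong F^e_*\omega_X\otimes\sO((n+1)H)
\]
is $0$-regular by Lemma~\ref{lem.basic}(1), hence globally generated. Let $0\neq g\in R_{qD}$. One of the coordinates of $g$ in a basis of $F^e_*\sO_{X,x}$ has order at most $\ord_x(g)/q$. By global generation, some map $F^e_*\sO_X\to\sO(A)$ therefore sends $g$ to an element of $R_{D+A}$ of order at most $\ord_x(g)/q$. Thus
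\[
\epsilon(D+A)\leq\epsilon(qD)/q-c\,\kappa(A)\qquad\text{for all } D \text{ and } q.
\]

Now let $\kappa(D)>0$. By the definition of $c$, we can choose $0\neq g\in R_{D'}$ and $0<a\in\bZ[1/p]$ with $a\kappa(D')>\kappa(D)$ and $a\ord_xg\leq c\kappa(D)+1$. For $t\gg0$, the $\bQ$-divisor $D-aD'+tP$ is ample. For $q\gg0$, its $q$-th multiple then has a section not vanishing at $x$. Multiplying that section by $g^{qa}$ gives $\epsilon(q(D+tP))\leq q$. Therefore
\[
\epsilon(D+tP+A)\leq E\coloneqq1-c\,\kappa(A)\qquad\text{for all }t\gg0.
\]
Every finite set has a translate inside $\{\kappa>0\}$, so we are done.
\end{proof}

\begin{proposition}\label{prop.zero}
Every class of $\Lambda/p\Lambda$ contains a divisor $D$ with $\epsilon(D)=0$.
\end{proposition}

\begin{proof}
Identify $\Lambda$ with $\bZ^\rho$. A \emph{cube of side $M$} is a translate of $\{1,\dots,M\}^\rho$. Call $\Sigma\subset\Lambda$ \emph{large} if, for some $\theta>0$, there are cubes $Q$ of arbitrarily large side with $|\Sigma\cap Q|\geq\theta|Q|$. Largeness is invariant under translation, and if a finite union is large then so is one of its members. Put $\Sigma_\eta=\{\epsilon\leq\eta\}$. By Lemma~\ref{lem.bounded}, $\Sigma_E$ is large. Call a cube \emph{$\eta$-clean} if it is disjoint from $\bigcup_{i\geq1}(\Sigma_{\eta-c}+L_i)$.

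\emph{Step 1. If $Q$ is $\eta$-clean and $\ell$ is a line parallel to an axis, then $\Sigma_\eta\cap Q\cap\ell$ either has at most $p$ elements or is an arithmetic progression with difference prime to $p$.}

Let $D,D'\in\Sigma_\eta\cap Q$ be congruent modulo $p\Lambda$. For $0<j<p$, the point $D_j=((p-j)D+jD')/p$ lies in $Q$ and satisfies $\epsilon(pD_j)\leq p\eta$. By \eqref{eq.key} and cleanness, $D_j\in\Sigma_\eta$. Now take $p+1$ consecutive elements of $\Sigma_\eta\cap Q\cap\ell$. Two of them are congruent, and any two congruent ones have $p-1$ further elements equally spaced between them. So the only congruent pair is the first and the last, and all $p+1$ are equally spaced. Step 1 follows.

In either case of Step 1, if $\Sigma_\eta\cap Q\cap\ell$ has $m$ elements, then each residue of the varying coordinate occurs at least $m/p-1$ times. Prescribe the residues of the coordinates one at a time. For an $\eta$-clean cube $Q$ of side $M$ and any $D\in\Lambda$, we obtain
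\begin{equation}\label{eq.count}
|\Sigma_\eta\cap Q\cap(D+p\Lambda)|\geq p^{-\rho}|\Sigma_\eta\cap Q|-\rho M^{\rho-1}.
\end{equation}

\emph{Step 2. $\Sigma_\eta$ is large for every $\eta>0$.}

Let $\eta_0$ be the infimum of those $\eta$ with $\Sigma_\eta$ large, and suppose $\eta_0>0$. Choose $\eta>\eta_0$ with $\eta-c<\eta_0$ and $\eta/p<\eta_0$. Let $\theta$ witness the largeness of $\Sigma_\eta$. Fix $M$, and tile the witnessing cubes by cubes of side $M$, up to a negligible boundary. As $\Sigma_{\eta-c}$ is not large, the proportion of tiles that are not $\eta$-clean tends to $0$. So for every $M$ there is an $\eta$-clean cube $Q$ of side $M$ with $|\Sigma_\eta\cap Q|\geq\theta|Q|/2$. By \eqref{eq.count}, the set $\{D\mid\epsilon(pD)\leq\eta\}$ is large. By \eqref{eq.key}, it is contained in $\bigcup_{i\geq0}(\Sigma_{\eta/p}+L_i)$. Thus $\Sigma_{\eta/p}$ is large, a contradiction.

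\emph{Step 3. The number $c$ is rational.}

Fix $0<\eta<\min\{c,1/2\}$, so that all cubes are $\eta$-clean. Choose an axis on which $\kappa\neq0$. By Steps 1 and 2, $\Sigma_\eta$ contains arbitrarily long progressions parallel to this axis with bounded difference. Hence it contains arbitrarily long ones with the same difference $\delta\in\Lambda$, where $\kappa(\delta)\neq0$. The increments of $\epsilon$ along them lie in $[-\eta,\eta]$ and are congruent to $-c\kappa(\delta)$ modulo $\bZ$, so they are all equal. As $0\leq\epsilon\leq\eta$ on these progressions, the increments are zero. Thus $c\kappa(\delta)\in\bZ$.

By Step 3, the finite values of $\epsilon$ have a common denominator. So $\Sigma_0=\Sigma_\eta$ for small $\eta>0$, and $\Sigma_0$ is large. All cubes are $0$-clean, and \eqref{eq.count} finishes the proof.
\end{proof}

\subsection{Extremal contractions}

\begin{proposition}\label{prop.divisor}
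There is a prime divisor $G\subset X$ through $x$ all of whose curves lie in the ray spanned by $C$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop.zero}, there are homogeneous $y_1,\dots,y_m\in R$ of excess $0$ whose degrees represent all classes of $\Lambda/p\Lambda$. Their degrees generate a subgroup $\Lambda'\subset\Lambda$ of finite index $N$. For $D\in\Lambda'$, choose a Laurent monomial $w_D$ in the $y_j$ of degree $D$, multiplicatively in $D$. Put
\[
y=y_1\cdots y_m,\qquad S=R[1/y],\qquad X_y=\{y\neq0\}\subset X.
\]
The excess extends to the nonzero homogeneous elements of $S$ and is nonnegative on them. On $S_0=H^0(X_y,\sO)$ it equals $\ord_x$.

\emph{The algebra $S$ is finitely generated.} Fix a norm on $\Lambda\otimes\mathbb R$. Given $g\in R_D$, choose $j$ with $\deg(gy_j)\in p\Lambda$ and write $gy_j=\sum g_i^pb_i$ by \eqref{eq.basis}. The degrees of the $g_i$ have norm at most $\|D\|/p$ plus a constant. By induction, $S$ is generated by the $y_j^{-1}$, the $b_i$, and finitely many of the spaces $R_D$. Hence its degree zero part $S_0$ is finitely generated as well. Let $U=\Spec S_0$.

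\emph{The map $X_y\to U$ is an open immersion with finite complement.} For $0\neq g\in R_A$ with $A$ ample, put $f_g=g^N/w_{NA}\in S_0$. The preimage of $\{f_g\neq0\}\subset U$ is the affine open set $\{yg\neq0\}$, whose ring of functions is $S_0[1/f_g]$. These sets cover $X_y$. So $X_y$ is identified with the union of the open sets $\{f_g\neq 0\}$.

Let $\mathfrak a\subset S$ be the ideal generated by the $b_i$ with $i\geq1$. If $ab_i$ has degree $0$, then $(ab_i)^N\in f_{b_i}S_0$. Hence $U\smallsetminus X_y\subset V(\mathfrak a_0)$. Every element of $S_0$ has the form $g/y^{pl}$, and by \eqref{eq.basis} it is congruent to $(g_0/y^l)^p$ modulo $\mathfrak a_0$. So Frobenius is surjective on the finitely generated $k$-algebra $S_0/\mathfrak a_0$. Thus $V(\mathfrak a_0)$ is a finite set.

\emph{The divisor.} The valuation $\ord_x$ is nonnegative on $S_0$, so it has a center $z$ on $U$. Since $\ord_xf_g=N\epsilon(g)>0$ for all $g$ as above, $z$ is one of the finitely many closed points of $U\smallsetminus X_y$.

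Let $\Gamma\subset X\times U$ be the closure of the graph of $X_y\to U$. It contains $(x,z)$. The projection $\pi\colon\Gamma\to U$ is projective and is an isomorphism over $X_y$. Hence $\Gamma\to X$ is quasi-finite and birational, so it is an open immersion by Zariski's main theorem. We regard $\Gamma$ as an open neighborhood of $x$ in $X$ on which all elements of $S_0$ are regular.

For $D\in\Lambda'$, let $W_D$ be the divisor on $\Gamma$ of the rational section $w_D$ of $\sO(D)$. It is linear in $D$, it is supported on $\pi^{-1}(U\smallsetminus X_y)$, and its multiplicity at $x$ is $c\kappa(D)$. If $D$ is very ample, then $W_D\leq0$, because $g/w_D$ is regular on $\Gamma$ for all $g\in R_D$. By linearity and continuity, $W_D\leq0$ for all nef $D\in\Lambda'$.

For ample $A\in\Lambda'$, the divisor $W_A$ has nonzero multiplicity at $x$. Let $G$ be a component of it through $x$. Then $G\subset\pi^{-1}(z)$, so $G$ is projective and is a prime divisor of $X$. The effective divisor $-W_{NP}$ has multiplicity $0$ at $x$, so it restricts to an effective Cartier divisor on $G$. As $P$ is nef, that restriction is zero. Thus $P$ vanishes on every curve of $G$.
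\end{proof}

We finish with an argument of Mori--Mukai type, as in \cite[\S5.3]{CRP}.

\begin{proof}[Proof of Theorem~\ref{thm.rank}]
Take $G$ as in Proposition~\ref{prop.divisor} and a very ample $A$. We claim that $G\cdot C\leq0$. Otherwise $G^2\cdot A^{n-2}>0$, while $G\cdot P\cdot A^{n-2}=0$ and $P^2\cdot A^{n-2}\geq0$. The Hodge index theorem on a complete intersection surface then gives $P\cdot A^{n-1}=0$, which is absurd.

Since $G\cdot A^{n-1}>0$, some extremal rational curve $C'$ has $G\cdot C'>0$. It spans a different ray than $C$. Apply Proposition~\ref{prop.divisor} to $C'$ and a point $x'\in C'\cap G$ to obtain a divisor $G'$. Then $G\cap G'$ is nonempty, so it has dimension at least $n-2\geq1$. A curve in it lies in both rays, a contradiction.
\end{proof}

\section{On the Index}\label{sec.index}

We remain in Setup~\ref{setup}. Write $\Pic X=\bZ H$ with $H$ ample, $-K_X=rH$, and
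\[
d=H^n,\qquad\sigma=n+1-r,\qquad F_*\sO_X\cong\bigoplus_{i=0}^{s}\sO(-iH)^{\oplus a_i},\quad a_s\neq0.
\]
Put $\Phi(t)=\sum a_it^i$, so that $\Phi(0)=1$ and $\Phi(1)=p^n$.

We have $h^0(mH)=\chi(mH)$ for $m>-r$. Together with Serre duality, this gives
\[
\HS(t)\coloneqq\sum_{m\geq0}h^0(mH)\,t^m=\frac{h(t)}{(1-t)^{n+1}},
\]
where $h\in\bZ[t]$ is palindromic of degree $\sigma$, with $h(0)=1$ and $h(1)=d$. The projection formula gives
\begin{equation}\label{eq.hilbert}
\sum_{m\geq0}h^0(pmH)\,t^m=\Phi(t)\HS(t),\qquad\text{in particular}\quad h^0(pH)=h^0(H)+a_1.
\end{equation}
The sheaf $(F_*\sO_X)^\vee\cong F_*\sO((p-1)rH)$ has $\sO(sH)$ as a summand, so $((p-1)r-ps)H$ is effective. Therefore
\begin{equation}\label{eq.s}
ps\leq(p-1)r,\qquad\text{and hence}\qquad\sigma+s\leq n.
\end{equation}
If $ps=(p-1)r$, then $(F_*\sO_X)^\vee\cong F_*\sO_X\otimes\sO(sH)$, so $\Phi$ is palindromic.

\begin{theorem}\label{thm.index}
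We have $\sigma\leq1$.
\end{theorem}

\subsection{Todd classes}
Put $\Theta(t)=\Phi(t^p)/p^n$. Call $f\in\bQ[t]$ \emph{of Todd type} if $f(e^{-H})$ is numerically equivalent to the Todd class of some element of $K^0(X)$. The identity \eqref{eq.todd} below is a numerical form of the Adams--Riemann--Roch formula for Frobenius; see \cite{PR}.

\begin{lemma}\label{lem.todd}
The polynomials $\Theta$ and $h/d$ are of Todd type, and
\begin{equation}\label{eq.functional}
h(t)\equiv\Theta(t)\,h(t^p)\left(\frac{p(1-t)}{1-t^p}\right)^{n+1}\mod (t-1)^{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
Work in the rational Chow ring modulo numerical equivalence. Let $\psi$ be the ring automorphism that multiplies codimension $i$ by $p^i$. For $V$ locally free, we have $\ch(F^*V)=\psi\ch(V)$ and $\chi(F^*V)=\chi(V\otimes F_*\sO_X)$. By Riemann--Roch,
\[
\int\psi\ch(V)\,\td(X)=\int\ch(V)\,\Phi(e^{-H})\td(X)=\int\psi\ch(V)\,\Theta(e^{-H})\,\psi\td(X).
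\]
Chern characters span the ring, so
\begin{equation}\label{eq.todd}
\td(X)=\Theta(e^{-H})\,\psi\td(X).
\end{equation}
Thus $\Theta(e^{-H})=\td(T_X-F^*T_X)$.

By \eqref{eq.todd} and induction on $i$, the class $(1-p^i)\td_i(X)$ is a multiple of $H^i$. So $\td(X)$ is a polynomial in $H$, and such a polynomial is determined by the numbers $\chi(mH)$. Comparing with Riemann--Roch on $\bP^n$, we find
\[
\td(X)=\frac{h(e^{-H})}{d}\left(\frac{H}{1-e^{-H}}\right)^{n+1}.
\]
Hence $h(e^{-H})/d=\td(T_X-\sO(H)^{\oplus(n+1)})$. Substituting into \eqref{eq.todd} gives \eqref{eq.functional}.
\end{proof}

Let $\zeta$ be a primitive $p$-th root of unity, $\mathfrak o=\bZ_p[\zeta]$, and $\varpi=\zeta-1$. Normalize the valuation by $\val p=1$, so that $\tau\coloneqq\val\varpi=1/(p-1)$. For $0\neq f\in\bQ[t]$, write $f(1+\varpi z)=\sum c_iz^i$ and set
\[
\nu_k(f)=\min_{i\leq k}\val c_i,\qquad\nu(f)=\min_i\val c_i,\qquad\mu(f)=\min\{i\mid\val c_i=\nu(f)\}.
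\]
Both $\nu$ and $\mu$ are additive on products. All three invariants are unchanged if the series is multiplied by a unit of $\mathfrak o[[z]]$, or is rewritten in another coordinate of $\mathfrak o[[z]]$ vanishing at $z=0$. Two such coordinates will be used.

First, $(t^p-1)/\varpi^p\in\mathfrak o[z]$ has a unit as its linear coefficient. So the last factor of \eqref{eq.functional} is a unit, and for $f=\sum f_i(t-1)^i$ we have
\begin{equation}\label{eq.nu}
\nu_k(f)=\min_{i\leq k}(\val f_i+i\tau),\qquad\nu_k\bigl(f(t^p)\bigr)=\min_{i\leq k}(\val f_i+ip\tau).
\end{equation}
Second, $(1-e^{-\varpi y})/\varpi y$ is a unit of $\mathfrak o[[y]]$, because $\val (i+1)!\leq i\tau$. So $t=e^{-\varpi y}$ defines a coordinate $y$. The same fact gives the classical bound on Todd denominators: $\varpi^i\td_i$ is a polynomial in Chern classes with coefficients in $\mathfrak o$.

\begin{lemma}\label{lem.integral}
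If $f_1,\dots,f_l$ are of Todd type and $k_1,\dots,k_l\geq 0$ have sum at most $n$, then
\[
\val d+\nu_{k_1}(f_1)+\dots+\nu_{k_l}(f_l)\geq0.
\]
\end{lemma}

\begin{proof}
Let $f_a(e^{-H})=\td(\xi_a)$. Choose $i_a\leq k_a$ such that the coefficient $c_a$ of $y^{i_a}$ in $f_a(e^{-\varpi y})$ has valuation $\nu_{k_a}(f_a)$. Then
\[
d\prod_ac_a=\int H^{n-\sum i_a}\prod_a\varpi^{i_a}\td_{i_a}(\xi_a)\in\mathfrak o.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm.index}}
Suppose that $\sigma\geq2$. Put $u=-\nu(\Theta)$ and $j=\mu(\Theta)$, and write $\Phi=\sum\varphi_i(t-1)^i$. As $\Phi(0)=1$, some $\varphi_i$ is prime to $p$. So \eqref{eq.nu} and \eqref{eq.s} give
\begin{equation}\label{eq.u}
j\leq s,\qquad u\geq n-sp\tau\geq n-r=\sigma-1.
\end{equation}
Since $h$ is monic, $\nu(h)\leq\sigma\tau$ and $\mu(h)\leq\sigma$. Lemma~\ref{lem.integral}, applied to $h/d$ and $l$ copies of $\Theta$, yields
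\begin{equation}\label{eq.main}
lu\leq\nu_k(h)\qquad\text{whenever}\quad k+lj\leq n.
\end{equation}
As $j+\mu(h(t^p))\leq s+\sigma\leq n$, the congruence \eqref{eq.functional} gives
\begin{equation}\label{eq.add}
\nu(h)=\nu(h(t^p))-u,\qquad\mu(h)=j+\mu(h(t^p)).
\end{equation}
In particular $j\leq\sigma$. By \eqref{eq.s}, we may take $l=1$ and $k=\sigma$ in \eqref{eq.main}. Thus
\[
\sigma-1\leq u\leq\frac{\sigma}{p-1}.
\]
This is a contradiction if $p\geq5$. Two primes remain.

\subsubsection{Case $p=3$}
Here $\sigma=2$ and $u=1$. So $n=r+1$, and $3s=2r$ by \eqref{eq.u}. If $n\geq6$, then \eqref{eq.main} with $l=k=2$ gives $2\leq1$. Hence $(n,r,s)=(4,3,2)$, so that
\[
\Phi=1+79t+t^2,\qquad h=1+(d-2)t+t^2.
\]
Then $h^0(H)=d+3$ and $h^0(3H)=15d+10$. Now \eqref{eq.hilbert} reads $14d=72$, which is impossible.

\subsubsection{Case $p=2$}
We begin with an observation. \emph{If $u=\sigma-1$, then $r=2s$ and $s$ is even.} Indeed, equality in \eqref{eq.u} gives $r=2s$, so $\Phi$ is palindromic and $\varphi_s=1$. It also gives $\val\varphi_i\geq2(s-i)$ for all $i$. Hence $\Phi(-1)\equiv(-2)^s\bmod2^{s+1}$ is nonzero, and $s$ is even.

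\emph{Suppose first that $\mu(h)+2j\leq n$.} Then \eqref{eq.main} gives $2(\sigma-1)\leq2u\leq\sigma$. So $\sigma=2$, $u=1$, and $n=2s+1$ with $s$ even. If $n\geq8$, then \eqref{eq.main} with $l=3$ and $k=2$ gives $3\leq2$. Thus $(n,\sigma,s)=(5,2,2)$.

\emph{Suppose now that $\mu(h)+2j\geq n+1=\sigma+r$.} Then $\mu(h)=\sigma$, $j=s$, and $r=2s$. As $h$ and $\Phi$ are monic, $\nu(h)=\sigma$ and $u=n-2s=\sigma-1$. So $s$ is even. From $\mu(h)=\sigma$ we get $h(-1)\neq0$, so $\sigma$ is even too. By \eqref{eq.add},
\[
\nu(h(t^2))=2\sigma-1,\qquad\mu(h(t^2))=\sigma-s\geq0.
\]
By \eqref{eq.nu}, the coefficient of $(t-1)^{\sigma-s}$ in $h$ therefore has valuation $2s-1$. Taking $l=2$ and $k=\sigma-1$ in \eqref{eq.main}, we obtain
\begin{equation}\label{eq.two}
2\sigma-2\leq\nu_{\sigma-1}(h)\leq\sigma+s-1.
\end{equation}
By parity, $\sigma=s$. Hence $n=3s-1$ and $\val d=2s-1$.

By \eqref{eq.two}, the coefficient of $(t-1)^i$ in $h$ is divisible by $2^s$ for $i\leq s-2$. The same then holds for $i=s-1$, because $h(0)=1$. Next, apply Lemma~\ref{lem.integral} to three copies of $\Theta$ with $(k_1,k_2,k_3)=(s,s,s-1)$. It gives $\nu_{s-1}(\Theta)\geq-1$, that is, $\val\varphi_i\geq n-1-2i\geq s$ for $i<s$. Therefore
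\[
h\equiv\Phi\equiv(1-t)^s,\qquad\HS\equiv(1-t)^{-2s}\mod 2^s.
\]
Now \eqref{eq.hilbert} gives $s(2s+1)\equiv2s-s\bmod2^s$. So $2^s\mid2s^2$, and $s\in\{2,4\}$.

In all, two numerical possibilities are left.

\emph{The case $(n,\sigma,s)=(5,2,2)$.} Here $\Phi=1+30t+t^2$, $h^0(H)=d+4$, and $h^0(2H)=6d+10$. So \eqref{eq.hilbert} reads $5d=24$, which is impossible.

\emph{The case $(n,\sigma,s)=(11,4,4)$.} Both polynomials are palindromic, so we may write
\[
h=(1-t)^4+4\alpha\,t(1-t)^2+16\beta\,t^2,\qquad\Phi=(1-t)^4+16\gamma\,t(1-t)^2+2^{11}t^2.
\]
By the above, $\alpha\in4\bZ$, and $\beta=d/16$ is a positive odd multiple of $8$. Since $h^0(H)=8+4\alpha\geq0$, we have $\alpha\geq0$.

By \eqref{eq.hilbert}, $\HS(t)+\HS(-t)=2\Phi(t^2)\HS(t^2)$. Put $\xi=(1-t)^2/4t$ and $w=\xi(1+\xi)$, so that $\HS(t)=2^{-8}t^{-4}(\xi^2+\alpha\xi+\beta)/\xi^6$. The substitutions $t\mapsto-t$ and $t\mapsto t^2$ send $\xi$ to $-1-\xi$ and to $4w$. Clearing denominators, we obtain
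\begin{multline*}
8\bigl(\beta+(\alpha+6\beta)w+(1+5\alpha+9\beta)w^2+(4+5\alpha+2\beta)w^3+2w^4\bigr)\\
=(8+\gamma w+w^2)(\beta+4\alpha w+16w^2).
\end{multline*}
The coefficients of $w^3$ and $w$ give $4\gamma=8+9\alpha+4\beta$ and $24\alpha+\beta\gamma=48\beta$. Eliminating $\gamma$,
\[
\alpha\,(96+9\beta)=4\beta\,(46-\beta).
\]
As $\alpha\geq0$, we have $\beta\in\{8,24,40\}$. Then $\alpha$ equals $152/21$, $88/13$, or $40/19$, none of which is an integer. This proves Theorem~\ref{thm.index}.\qed

\subsection{Proofs of the main results}

\begin{proof}[Proof of the Main Theorem]
The varieties in (a) and (b) have the stated property by Section~\ref{sec.ex}. Conversely, work in Setup~\ref{setup}. By Theorems~\ref{thm.rank} and~\ref{thm.index}, either $h=1$ or $h=1+t$. So $d\in\{1,2\}$ and $h^0(H)=n+d$, that is, $(X,H)$ has $\Delta$-genus zero. By a theorem of Fujita, valid in any characteristic \cite{Fujita75,Fujita82}, a polarized variety of $\Delta$-genus zero is a projective space if its degree is $1$, and a quadric if its degree is $2$. In the second case $n\geq3$, since $H$ generates $\Pic X$. Proposition~\ref{prop.quadrics} then gives (b).
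\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.fano}]
Suppose that $F^e_*\sO_X$ is split. For each summand $\sO(-L)$, adjunction gives a nonzero section of $\sO(qL)$. So $L$ is ample or torsion. As $h^0(F^e_*\sO_X)=1$, exactly one summand is trivial, and it is generated by $1$. Thus $X$ is $F$-split and satisfies Kodaira vanishing. As in Lemma~\ref{lem.basic}(2), $\Pic X$ has no torsion. So $\sE_e$ is a direct sum of ample invertible sheaves, and the Main Theorem applies. The converse is in Section~\ref{sec.ex}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.graded}]
Let $M=\bigoplus_iR_{qi}$, graded by $i$. For the rings in the statement, $M=\Gamma_*(F^e_*\sO)$ is free by Section~\ref{sec.ex}.

Conversely, suppose that $M$ has finite projective dimension. It is a summand of $F^e_*R$, so $\operatorname{depth}M\geq\operatorname{depth}R$. By the Auslander--Buchsbaum formula, $M\cong\bigoplus_{i\geq0} R(-i)^{\oplus m_i}$, with $m_0=1$. In particular $M$ is faithful, so $R$ is reduced. On $X=\Proj R$, the sheaf $F^e_*\sO_X=\widetilde M$ is locally free of constant rank. By Kunz's theorem, $X$ is smooth of pure dimension $n$. The Main Theorem applies to each connected component. On each one, the ample generator of the Picard group is a summand of $\sE_e$. It is thus a power of $\sO_X(1)$, and so equals $\sO_X(1)$.

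Let $R'=\bigoplus_{i\geq0}H^0(\sO_X(i))\supset R$, and let $\sum\delta_it^i$ be the Hilbert series of $R'/R$, which is a polynomial. The decompositions of $M$ and $\widetilde M$ give
\[
\sum\delta_{qi}t^i=\Bigl(\sum m_it^i\Bigr)\Bigl(\sum\delta_it^i\Bigr).
\]
The first factor on the right is not constant, since $m_0=1$ and $\sum m_i=q^n>1$. Comparing degrees gives $R=R'$. In particular $X$ is connected, and $R$ is as claimed.
\end{proof}

\subsection{Further remarks}
For odd $p$, the last question of \cite{CRP} concerns the self-dual sheaf $F_*\omega_X^{(1-p)/2}$. This sheaf accounts for case (b). By Section~\ref{sec.ex}, it is split on every quadric of dimension $n\geq3$, and it is a twist of $F_*\sO_Q$ when $p\mid n$.

Both hypotheses of the Main Theorem are needed. Grassmannians satisfy ampleness, and smooth projective toric varieties satisfy splitting. We do not classify the varieties satisfying only one of them. In particular, we leave the following open.

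\begin{question}
Let $X$ be a smooth projective rationally connected variety such that $F^2_*\sO_X$ is split. Is $X$ toric?
\end{question}

\end{document}
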